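\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\begin{document}

\title[Short proofs of the Brendle--Eichmair theorems]{Short proofs of the Brendle--Eichmair theorems on isoperimetric and Weingarten surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brendle and Eichmair proved that the doubled Schwarzschild manifold contains isoperimetric regions of all volumes, and that the large ones are bounded by two spheres of symmetry. We derive both statements, in every dimension, from the Euclidean isoperimetric inequality. The argument uses no regularity theory and no classification of constant mean curvature surfaces. We also give a one-page proof of their rigidity theorem for star-shaped convex Weingarten hypersurfaces.
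\end{abstract}

\maketitle

\section{Introduction}

By a classical result (see \cite{Hsiung}), a closed convex hypersurface in $\mathbb{R}^n$ is round if $\sigma_p$, the $p$-th elementary symmetric function of its principal curvatures, is constant. Brendle and Eichmair \cite{BE} found an analogue in the deSitter-Schwarzschild manifold. This is the product $S^{n-1} \times I$, $n \geq 3$, with the metric
\[\bar{g} = \frac{ds \otimes ds}{1 - m \, s^{2-n} - \kappa \, s^2} + s^2 \, g_{S^{n-1}},\]
where $m>0$, $\kappa \in \mathbb{R}$, and $I \subset (0,\infty)$ is the interval, assumed non-empty, on which the denominator is positive. Throughout, $1 \leq p \leq n-1$.

\begin{theorem}[S.~Brendle, M.~Eichmair \cite{BE}]
\label{weingarten}
A closed, connected, star-shaped, convex hypersurface with constant $\sigma_p$ in the deSitter-Schwarzschild manifold is a slice $S^{n-1} \times \{s\}$.
\end{theorem}

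The proof in \cite{BE} computes the divergence of the Newton tensor, deduces a Minkowski inequality, and combines it with the Heintze-Karcher inequality of \cite{Brendle}. Shorter proofs are known. Gao and Ma \cite{GM} use an integral formula when $p<n-1$. Al\'ias, Impera, and Rigoli \cite[Section 7]{AIR}, extending work of Montiel \cite{Montiel}, apply the maximum principle to an operator in divergence form. Both arguments still need the divergence of the Newton tensor.

In Section \ref{section.weingarten} we dispense with that computation as well, and we obtain the general warped product statement \cite[Theorem 7]{BE}. This part of the paper shortens a known method. The test function is the one in \cite{AIR}, a traced form of our Hessian identity appears in \cite{GIR}, and Gao \cite{Gao} has used the maximum principle for a related equation.

The principal simplification concerns the isoperimetric problem in the doubled Schwarzschild manifold
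\[(\bar{M},\bar{g}) = \big ( \mathbb{R}^n \setminus \{0\}, \, (1+|x|^{2-n})^{\frac{4}{n-2}} \, \delta_{ij} \big ).\]
Bray \cite{Bray} showed that the spheres of symmetry solve this problem in the homology class of the horizon $\{|x|=1\}$. The next two theorems concern boundaries of sets of finite volume. Such a set is an isoperimetric region if no Borel set of the same volume has smaller perimeter.

\begin{theorem}[S.~Brendle, M.~Eichmair \cite{BE}]
\label{existence}
For each $V>0$, the doubled Schwarzschild manifold contains a bounded isoperimetric region of volume $V$.
\end{theorem}

\begin{theorem}[S.~Brendle, M.~Eichmair \cite{BE}]
\label{large}
If $V$ is large enough, there are precisely two isoperimetric regions of volume $V$. Each is bounded by two spheres of symmetry, one on either side of the horizon, and the reflection in the horizon interchanges the two regions.
\end{theorem}

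The proof of Theorem \ref{large} in \cite{BE} rests on the effective volume comparison and the blow-down analysis of Eichmair and Metzger \cite{EM1}, \cite{EM2}, on Allard's theorem, on the half-space theorem, and on the Alexandrov theorem of \cite{Brendle}. The later treatment in \cite{PY} follows the same route. We need none of these results. The idea is to show only that the region contains some thin shell between two spheres of symmetry. Such a shell splits the problem into two copies of Bray's problem.

Both the existence of the shell and the solution of Bray's problem come from one inequality, which we prove by projecting to Euclidean space. Comparison by area-nonincreasing maps is due to Bray \cite{Bray} and Bray and Morgan \cite{BM}. The projection we use also occurs in work of Li and Xu \cite{LX}. The differential inequality that produces the shell is modeled on De Giorgi's density estimate.

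For Theorem \ref{existence} we keep the strategy of \cite{BE}, which is to recover the volume lost at infinity with a perturbed ball. A M\"obius transformation reduces the long expansions in the appendix of \cite{BE} to a single second order calculation. The compactness argument is a direct version of those in \cite{RR} and \cite{EM1}. For an approach to existence in dimension three by inverse mean curvature flow, see \cite[Proposition K.1]{CCE}. We do not discuss the additional result \cite[Theorem 6]{BE} on smooth regions of intermediate volume.

\section{Weingarten surfaces and the maximum principle}

\label{section.weingarten}

Let $M = S^{n-1} \times [0,\bar{r})$ carry the metric $\bar{g} = dr \otimes dr + h(r)^2 \, g_{S^{n-1}}$, where $h$ is smooth and positive. We assume that
\begin{equation}
\label{assumptions}
f := h' > 0 \quad \text{and} \quad K := \frac{h''}{h} + \frac{1-h'^2}{h^2} > 0 \quad \text{on } (0,\bar{r}).
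\end{equation}
These are conditions (H2) and (H4) of \cite{BE}; conditions (H1) and (H3) will not be needed. In the deSitter-Schwarzschild manifold we have $h=s$, $f^2 = 1-m \, h^{2-n}-\kappa \, h^2$, and $K = \frac{n}{2} \, m \, h^{-n}$, so (\ref{assumptions}) holds.

A hypersurface is star-shaped if it has a unit normal $\nu$ with $\langle \partial_r,\nu \rangle \geq 0$. It is convex if its principal curvatures are non-negative for one of the two unit normals. Theorem \ref{weingarten} is contained in the following statement.

\begin{theorem}
\label{warped}
Assume (\ref{assumptions}). If $\Sigma$ is a closed, connected, immersed hypersurface in $M$ which is star-shaped and convex and has constant $\sigma_p$, then $\Sigma$ is a slice.
\end{theorem}

Let $\Phi(r)$ be a primitive of $h$. Its gradient $X = h \, \partial_r$ satisfies $\bar{D}_e X = f \, e$ for all vectors $e$. Along $\Sigma$, put $u = \langle X,\nu \rangle \geq 0$ and $\xi = X - u \, \nu$. Let $W e = \bar{D}_e \nu$ be the Weingarten map, and let $e_1,\hdots,e_{n-1}$ be an orthonormal basis at a point of $\Sigma$ with $W e_i = \lambda_i \, e_i$. We write $D$ for the connection on $\Sigma$.

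\begin{proposition}
\label{hessian}
For any constant $c$, the function $w = c \, \Phi - u$ satisfies
\[D^2 w(e_i,e_i) = (c-\lambda_i)(f - u \lambda_i) - \langle (D_\xi W) e_i,e_i \rangle + u \, K \sum_{j \neq i} \langle \partial_r,e_j \rangle^2.\]
\end{proposition}

\textbf{Proof.}
On $\Sigma$ we have $\nabla \Phi = \xi$, $\nabla u = W \xi$, and $D_e \xi = f \, e - u \, W e$. Thus
\begin{align}
\label{hessian.Phi}
D^2 \Phi(e_i,e_i) &= f - u \lambda_i, \\
D^2 u(e_i,e_i) &= \lambda_i \, (f - u \lambda_i) + \langle (D_{e_i} W) \xi,e_i \rangle. \notag
\end{align}
Let $\bar{R}(Y,Z) = [\bar{D}_Y,\bar{D}_Z] - \bar{D}_{[Y,Z]}$. By the Codazzi equation,
\[\langle (D_{e_i} W) \xi - (D_\xi W) e_i,e_i \rangle = \langle \bar{R}(e_i,X) \nu,e_i \rangle - u \, \sec(e_i,\nu).\]
Since $\bar{R}(Y,Z) X = Y(f) \, Z - Z(f) \, Y$, the first term on the right equals $-\nu(f) = -u \, h''/h$. The sectional curvature of the warped product is
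\[\sec(e_i,\nu) = -\frac{h''}{h} + K \, \big ( 1 - \langle \partial_r,e_i \rangle^2 - \langle \partial_r,\nu \rangle^2 \big ).\]
Hence the right side of the Codazzi equation is $-u \, K \sum_{j \neq i} \langle \partial_r,e_j \rangle^2$, which gives the formula. \\

We now prove Theorem \ref{warped}. Let $r_0$ be the maximum of $r$ on $\Sigma$; we may assume $r_0>0$. Where $r=r_0$ we have $u=h$, and (\ref{hessian.Phi}) gives $\lambda_i \geq f/h > 0$. So $\Sigma$ is convex with respect to $\nu$. Writing $H_k = \sigma_k / \binom{n-1}{k}$, with $H_0=1$ and $H_n=0$, we also see that $H_p = c^p$ for some $c>0$. We use this $c$ to define $w$.

The tensor $T = \partial H_p / \partial W$ has eigenvalues $T_i = \partial H_p / \partial \lambda_i$. They are positive, because all $\lambda_j$ are non-negative and at least $p$ of them are non-zero. Maclaurin's inequalities state that $H_k^{1/k}$ is non-increasing in $k \geq 1$. Therefore
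\begin{align*}
\sum_i T_i \, (c-\lambda_i) &= p \, (c \, H_{p-1} - H_p) \geq 0, \\
\sum_i T_i \, \lambda_i \, (\lambda_i-c) &= (n-1) \, H_1 H_p - (n-1-p) \, H_{p+1} - p \, c \, H_p \geq 0.
\end{align*}
Moreover, $\sum_i T_i \, \langle (D_\xi W) e_i,e_i \rangle = \xi(H_p) = 0$. Since $f$, $u$, and $K$ are non-negative, Proposition \ref{hessian} yields
\[\operatorname{tr}(T \, D^2 w) \geq u \, K \sum_i T_i \sum_{j \neq i} \langle \partial_r,e_j \rangle^2 \geq 0.\]
As $T$ is positive definite and $\Sigma$ is closed and connected, Hopf's strong maximum principle shows that $w$ is constant. Because $n \geq 3$, it follows that $u \, K \, |\nabla r|^2 = 0$ on $\Sigma$. But $uK>0$ near the set $\{r=r_0\}$. This set is therefore open as well as closed in $\Sigma$, and $\Sigma$ is a slice.

\section{Isoperimetric regions in the doubled Schwarzschild manifold}

Let $r$ be the signed distance from the horizon, positive for $|x|>1$. Then $\bar{M} = S^{n-1} \times \mathbb{R}$ and $\bar{g} = dr \otimes dr + h(r)^2 \, g_{S^{n-1}}$, where $h$ is even. The function $f=h'$ satisfies
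\begin{equation}
\label{ode}
f^2 = 1 - m \, h^{2-n}, \qquad f' = \tfrac{n-2}{2} \, m \, h^{1-n}
\end{equation}
with $m=4$. In particular, $f$ increases strictly from $-1$ to $1$, and $h(r)/r \to 1$ as $r \to \infty$. The sphere $\{r=R\}$ has area $A(R) = \omega \, h(R)^{n-1}$, where $\omega$ is the area of the unit sphere.

We write $|E|$ for the volume of a Borel set $E$, $P(E)$ for its perimeter, and $P(E;U)$ for the area of the part of its reduced boundary that lies in $U$. Sets that differ by a null set are identified. We use the basic properties of sets of finite perimeter \cite{Maggi}: compactness, lower semicontinuity, the divergence theorem, and the formula for cutting a set along almost every level set of $r$. The only other input is the isoperimetric inequality for sets of finite volume in $\mathbb{R}^n$,
\[P(E) \geq c_n \, |E|^\gamma, \qquad \gamma = \tfrac{n-1}{n}, \quad c_n = (n^{n-1} \, \omega)^{\frac{1}{n}}.\]

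The map $\pi(\theta,r) = h(r) \, \theta$ is a diffeomorphism from $\{r>0\}$ onto the exterior of the ball of radius $h(0)$ in $\mathbb{R}^n$. It preserves lengths tangent to the spheres and multiplies radial lengths by $f<1$. So it does not increase area, and its Jacobian is $f$. Applying this on both ends and using the subadditivity of $v \mapsto v^\gamma$, we obtain
\begin{equation}
\label{rough}
P(E) \geq c_n \, (f(t) \, |E|)^\gamma \quad \text{if $t>0$, $E \subset \{|r|>t\}$, and $|E|<\infty$.}
\end{equation}

We begin with existence. The following statement is proved in Appendix \ref{appendix}.

\begin{proposition}
\label{far}
For all $v,t>0$ there is a bounded smooth region $D \subset \{r>t\}$ with $|D|=v$ and $P(D) < c_n \, v^\gamma$.
\end{proposition}

\textbf{Proof of Theorem \ref{existence}.}
Let $I(V)$ be the infimum of the perimeters of all Borel sets of volume $V$. Choose a minimizing sequence $\Omega_k$ that converges locally in measure to a set $\Omega$, and put $v = V - |\Omega| \geq 0$. Given $t>0$, the coarea formula lets us cut $\Omega_k$ along a level $|r| = t_k \in (t,2t)$ so that the cut has area at most $V/t$. By (\ref{rough}),
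\[P(\Omega_k) \geq P(\Omega_k;\{|r|<t\}) + c_n \, \big ( f(t) \, |\Omega_k \cap \{|r|>2t\}| \big )^\gamma - V/t.\]
Letting $k \to \infty$ and then $t \to \infty$ gives
\begin{equation}
\label{splitting}
I(V) \geq P(\Omega) + c_n \, v^\gamma.
\end{equation}

We show that $\Omega$ is bounded by the usual truncation argument. Let $\Omega^t = \Omega \cap \{|r|<t\}$ and $\mu(t) = |\Omega \setminus \Omega^t|$. There is a constant $C$ such that, for large $t$,
\begin{equation}
\label{restore}
I(V) \leq P(\Omega^t) + c_n \, v^\gamma + C \, \mu(t).
\end{equation}
If $v>0$, this follows by adding to $\Omega^t$ a distant region of volume $v+\mu(t)$ from Proposition \ref{far}. If $v=0$, the characteristic function of $\Omega$ is not constant, so there is a smooth, compactly supported vector field $Y$ with $\int_\Omega \operatorname{div} Y = 1$. Once $\{|r|<t\}$ contains the support of $Y$, flowing $\Omega^t$ along $Y$ for time $s$ changes its volume by $s+O(s^2)$ and its perimeter by $O(s)$, independently of $t$. We can thus restore the volume $\mu(t)$ at a cost of at most $C \, \mu(t)$. This proves (\ref{restore}).

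For almost every $t$ we have $P(\Omega^t) + P(\Omega \setminus \Omega^t) = P(\Omega) - 2\mu'(t)$. Together with (\ref{rough}), (\ref{splitting}), and (\ref{restore}), this gives
\[-2\mu' \geq c_n \, (f(1) \, \mu)^\gamma - C \, \mu\]
for almost all large $t$. Since $\mu \to 0$, the derivative of $\mu^{1/n}$ is eventually bounded above by a negative constant for as long as $\mu>0$. Hence $\mu$ vanishes for large $t$, and $\Omega$ is bounded.

If $v>0$, adding to $\Omega$ a distant region of volume $v$ from Proposition \ref{far} gives $I(V) < P(\Omega) + c_n \, v^\gamma$, contrary to (\ref{splitting}). So $v=0$, and $\Omega$ is isoperimetric by (\ref{splitting}). \\

We turn to large volumes. The next proposition is a form of Bray's theorem with an explicit remainder.

\begin{proposition}
\label{projection}
Let $E$ be a set of finite perimeter that contains $\{r<t\}$ for some $t \in \mathbb{R}$. Suppose that $|E \cap \{r>0\}| = |\{0<r<R\}|$, where $R \geq 0$, and put
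\[\delta = \int_{\{0<r<R\} \setminus E} (f(R)-f).\]
Then
\[P(E) \geq c_n \, \Big ( \frac{\omega}{n} \, h(R)^n + \delta \Big )^\gamma \geq A(R).\]
If $P(E)=A(R)$, then $E = \{r<R\}$.
\end{proposition}

\textbf{Proof.}
Suppose first that the bounded set $N = \{r<0\} \setminus E$ has positive volume. Since $\operatorname{div} \partial_r = (n-1) f/h < 0$ on $N$, the divergence theorem gives
\[0 > \int_N \operatorname{div} \partial_r \geq P(N;\{r=0\}) - P(E;\{r<0\}).\]
Hence
\[P(E \cup N) \leq P(E;\{r \geq 0\}) + P(N;\{r=0\}) < P(E).\]
It therefore suffices to treat sets $E$ that contain $\{r<0\}$.

Translate $E$ by $\varepsilon>0$ in the $r$-direction to obtain a set $E_\varepsilon$ whose boundary avoids the horizon. The union of $\pi(E_\varepsilon \cap \{r>0\})$ with the closed ball of radius $h(0)$ has Euclidean perimeter at most $P(E_\varepsilon)$. Since $f \, h^{n-1}$ is increasing for $r>0$, its Euclidean volume is at least
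\begin{align*}
\frac{\omega}{n} \, h(0)^n + \int_{E \cap \{r>0\}} f
&= \frac{\omega}{n} \, h(R)^n + \int_{E \cap \{r>R\}} f - \int_{\{0<r<R\} \setminus E} f \\
&\geq \frac{\omega}{n} \, h(R)^n + \delta.
\end{align*}
In the last step we used that the two domains of integration have equal volume, and that $f \geq f(R)$ on the first. Because $h'/h$ is bounded, $P(E_\varepsilon) \to P(E)$ as $\varepsilon \to 0$. The estimate now follows from the Euclidean isoperimetric inequality.

If $P(E) = A(R)$, then $\delta=0$. So $E$ contains $\{r<R\}$, and the volume constraint gives $E = \{r<R\}$. \\

Given a set $\Omega$ of finite volume, define $R_+,R_- \geq 0$ by $|\Omega \cap \{\pm r>0\}| = |\{0<r<R_\pm\}|$, and put
\[\Omega^* = \{-R_- < r < R_+\}.\]
Then $|\Omega^*| = |\Omega|$. If $|\Omega|>0$, then $P(\Omega^*) = A(R_+) + A(R_-)$, and this quantity does not decrease when $\Omega$ is enlarged.

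\begin{corollary}
\label{shell}
Suppose that $\Omega$ has finite volume and contains a shell $\{a<r<b\}$, where $a<b$. Then $P(\Omega) \geq P(\Omega^*)$, with equality only if $\Omega = \Omega^*$.
\end{corollary}

\textbf{Proof.}
The sets $E_+ = \Omega \cup \{r<b\}$ and $E_- = \Omega \cup \{r>a\}$ satisfy $\Omega = E_+ \cap E_-$ and $P(\Omega) = P(E_+) + P(E_-)$. We apply Proposition \ref{projection} to $E_+$ and to the mirror image of $E_-$. Since $E_\pm \supset \Omega$ and $A$ is strictly increasing on $[0,\infty)$, we obtain $P(E_\pm) \geq A(R_\pm)$, with equality only if $E_\pm = \{\pm r < R_\pm\}$. \\

\begin{theorem}
\label{symmetrization}
There is a constant $V_0$ such that every Borel set $\Omega$ with $V_0 \leq |\Omega| < \infty$ satisfies $P(\Omega) \geq P(\Omega^*)$, with equality only if $\Omega = \Omega^*$.
\end{theorem}

\textbf{Proof.}
Assume that $P(\Omega) \leq P(\Omega^*)$. By Corollary \ref{shell}, it is enough to find a shell inside $\Omega$. After a reflection we may assume that $R := R_+ \geq R_-$, so that $R$ is large. Below, $C$ denotes positive constants that depend only on $n$.

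\textit{Step 1: $\Omega$ fills most of $\{0<r<R/2\}$.} The sets $E_\pm = \Omega \cup \{\pm r<0\}$ satisfy
\[P(E_+) + P(E_-) \leq P(\Omega) + 2A(0) \leq A(R) + A(R_-) + 2A(0).\]
By Proposition \ref{projection} we have $P(E_-) \geq A(R_-)$, so $P(E_+) \leq A(R) + 2A(0)$. The same proposition, applied to $E_+$, now gives
\[\int_{\{0<r<R\} \setminus \Omega} (f(R)-f) \leq \frac{\omega}{n} \, h(R)^n \, \bigg [ \Big ( 1 + \frac{2A(0)}{A(R)} \Big )^{1/\gamma} - 1 \bigg ] \leq C R.\]
By (\ref{ode}), $f(R) - f(R/2) \geq R^{2-n}/C$. Consequently,
\begin{equation}
\label{missing}
|\{0<r<R/2\} \setminus \Omega| \leq C R^{n-1}.
\end{equation}

\textit{Step 2: $\Omega$ contains a shell.} For $0<t \leq R/6$, let $Z_t = \{|r-R/3|<t\}$ and $\mu(t) = |Z_t \setminus \Omega|$. For almost every $t$,
\[P(\Omega \cup Z_t) + P(Z_t \setminus \Omega) = P(\Omega) + 2\mu'(t).\]
The set $\Omega \cup Z_t$ contains a shell, so Corollary \ref{shell} gives
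\[P(\Omega \cup Z_t) \geq P((\Omega \cup Z_t)^*) \geq P(\Omega^*) \geq P(\Omega).\]
Using (\ref{rough}) and $Z_t \subset \{r>1\}$, we conclude that
\[2\mu'(t) \geq P(Z_t \setminus \Omega) \geq c_n \, (f(1) \, \mu(t))^\gamma\]
for almost every $t$. If $\mu$ were positive on $(0,R/6]$, integration would give $\mu(R/6) \geq R^n/C$. This contradicts (\ref{missing}) when $R$ is large. So $\Omega$ contains $Z_t$ for some $t>0$. \\

\textbf{Proof of Theorem \ref{large}.}
By Theorem \ref{symmetrization}, the isoperimetric regions of volume $V \geq V_0$ are exactly the sets $\{-R_-<r<R_+\}$, $R_\pm \geq 0$, that have least perimeter among sets of this form and volume. It remains to count them. Define a function $a$ by $a(|\{0<r<R\}|) = A(R)$. We must show that $b(v) = a(v) + a(V-v)$ has a unique minimum point in $[0,V/2]$, and that this point is not an endpoint.

By (\ref{ode}),
\[a' = \frac{(n-1) \, f}{h}, \qquad a'' = \frac{n-1}{A \, h^2} \, \Big ( \frac{n}{2} \, m \, h^{2-n} - 1 \Big ).\]
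Thus $a'(0)=0$, $a'>0$ on $(0,\infty)$, and both $a'$ and $a''$ tend to $0$ at infinity. Moreover, there is a number $v_*>0$ such that $a''>0$ on $[0,v_*)$ and $a''<0$ on $(v_*,\infty)$.

Let $V>2v_*$. Then $b'(0)<0$, and $b'>0$ on $[v_*,V/2)$. So every minimum point $v$ lies in $(0,v_*)$ and satisfies $a'(v) = a'(V-v)$. For large $V$, this forces $v \leq v_*/2$. Since $b''>0$ on $[0,v_*/2]$ for large $V$, the minimum point is unique.

\appendix

\section{Regions with less than Euclidean perimeter}

\label{appendix}

We first treat a conformal factor without a linear term. The perturbation of the ball by a spherical harmonic of degree two is taken from \cite{BE}. Fix a unit vector $e \in \mathbb{R}^n$, and let $q(y) = n \, \langle e,y \rangle^2 - |y|^2$. For small $\varepsilon>0$, put
\[D_\varepsilon = \{\rho \, \theta : \theta \in S^{n-1}, \ \rho \geq 0, \ \rho^n < 1 - n \tau \varepsilon \, q(\theta)\}, \qquad \tau = \frac{n-1}{n+1}.\]
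Since $q$ has mean zero on $S^{n-1}$, the Euclidean volume of $D_\varepsilon$ is exactly $\omega/n$.

\begin{lemma}
\label{expansion}
Consider a sequence $\varepsilon \to 0$ and harmonic functions $\varphi = \varphi_\varepsilon$ on $B_2(0)$ such that $\varphi(0)=0$ and $\varphi/\varepsilon \to q$ uniformly. Then, for small $\varepsilon$, we have $P(D_\varepsilon) < c_n \, |D_\varepsilon|^\gamma$ in the metric $(1+\frac{n-2}{2} \, \varphi)^{\frac{4}{n-2}} \, \delta_{ij}$.
\end{lemma}

\textbf{Proof.}
We omit terms of order $o(\varepsilon^2)$. The densities of area and volume relative to the Euclidean metric are
\[1 + (n-1) \, \varphi + \frac{n(n-1)}{4} \, \varphi^2 \quad \text{and} \quad 1 + n \, \varphi + \frac{n(n+2)}{4} \, \varphi^2.\]
Let $\psi = -\tau \varepsilon \, q$ on $S^{n-1}$. The boundary of $D_\varepsilon$ is the radial graph $\rho = (1+n\psi)^{1/n}$, whose Euclidean area element is
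\[1 + (n-1) \, \psi - \frac{n-1}{2} \, \psi^2 + \frac{1}{2} \, |\nabla \psi|^2.\]
As $\varphi$ is harmonic, $\varphi/\varepsilon \to q$ locally in $C^1$. So on this graph $\varphi(\rho \, \theta) = \varphi(\theta) + 2 \varepsilon \, q \, \psi$.

By the mean value property, $\varphi$ has integral zero over the unit sphere and over the unit ball. Moreover, $\int_{S^{n-1}} |\nabla \psi|^2 = 2n \int_{S^{n-1}} \psi^2$ and $\int_{B_1(0)} q^2 = \frac{1}{n+4} \int_{S^{n-1}} q^2$. With $Q = \frac{\varepsilon^2}{\omega} \int_{S^{n-1}} q^2$, we obtain
\begin{align*}
\frac{P(D_\varepsilon)}{\omega} &= 1 + \Big [ \frac{n+1}{2} \, \tau^2 - (n^2-1) \, \tau + \frac{n(n-1)}{4} \Big ] \, Q, \\
\frac{n \, |D_\varepsilon|}{\omega} &= 1 + \Big [ -n^2 \, \tau + \frac{n^2(n+2)}{4(n+4)} \Big ] \, Q.
\end{align*}
Therefore
\begin{align*}
\frac{P(D_\varepsilon)}{c_n \, |D_\varepsilon|^\gamma}
&= 1 + \Big [ \frac{n+1}{2} \, \tau^2 - (n-1) \, \tau + \frac{n(n-1)}{2(n+4)} \Big ] \, Q \\
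&= 1 - \frac{(n-1)(n-2)}{(n+1)(n+4)} \, Q.
\end{align*}
Since $Q$ is a fixed positive multiple of $\varepsilon^2$, the lemma follows. \\

\textbf{Proof of Proposition \ref{far}.}
Let $U(x) = 1+|x|^{2-n}$. Let $\ell$ range over a compact interval in $(0,\infty)$ whose interior contains $(nv/\omega)^{1/n}$. As $s \to \infty$, we have
\[\frac{U(se+\ell y)}{U(se)} = 1 + (n-2) \, \langle \beta,y \rangle + \frac{n-2}{2} \, \varepsilon \, q(y) + O(s^{-n-1})\]
uniformly in $\ell$ and in $|y| \leq 3$. Here $\beta = -\ell \, s^{1-n} \, e/U(se)$ and $\varepsilon = \ell^2 \, s^{-n}/U(se)$.

We remove the linear term with the M\"obius transformation
\[\Theta(y) = \frac{y+|y|^2 \, \beta}{J(y)}, \qquad J(y) = 1 + 2 \, \langle \beta,y \rangle + |\beta|^2 \, |y|^2.\]
This is the translation by $\beta$ conjugated by the inversion in the unit sphere, and it pulls back $\delta_{ij}$ to $J^{-2} \, \delta_{ij}$. Hence the map $F(y) = se + \ell \, \Theta(y)$ pulls back $\bar{g}$ to $\ell^2 \, (U(se) \, \tilde{U})^{\frac{4}{n-2}} \, \delta_{ij}$ on $B_2(0)$, where
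\[\tilde{U} = J^{\frac{2-n}{2}} \, \frac{U \circ F}{U(se)}.\]
The function $\tilde{U}$ is harmonic, because the Kelvin transform preserves harmonicity, and $\tilde{U}(0)=1$.

On $B_2(0)$ we have $J^{\frac{2-n}{2}} = 1 - (n-2) \, \langle \beta,y \rangle + O(|\beta|^2)$ and $\Theta(y) = y + O(|\beta|)$. Since $n \geq 3$, both $|\beta|^2$ and $\varepsilon \, |\beta|$ are $O(s^{-n-1})$. Thus
\[\tilde{U} = 1 + \frac{n-2}{2} \, \varepsilon \, q + o(\varepsilon)\]
uniformly in $y$ and $\ell$.

The volume of $D = F(D_\varepsilon)$ depends continuously on $\ell$ and tends to $\omega \, \ell^n/n$ as $s \to \infty$. For large $s$ we can therefore choose $\ell = \ell(s)$ so that $|D|=v$. The isoperimetric ratio is unchanged when the metric is multiplied by a constant, so Lemma \ref{expansion} gives $P(D) < c_n \, v^\gamma$ for large $s$. Finally, $D \subset \{r>t\}$ when $s$ is large.

\end{document}
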